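# Fourier–Mukai duality for compactified Prym varieties by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Franco–Hanson–Ruano equivalence between the derived category of a fine compactified Prym variety and the equivariant derived category of a second one. On both sides, passing from the Prym variety to the Jacobian multiplies Poincaré series of Ext groups by the same factor $(1+t)^g$. Cancelling this factor gives full faithfulness, and a support argument gives essential surjectivity. The cover of curves need not be ramified, and the Prym varieties need not be connected.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $0$. We write $D(Z)$ for the bounded derived category of coherent sheaves on $Z$, and $D_\Gamma(Z)$ for that of $\Gamma$-equivariant coherent sheaves. Functors between these categories are derived. Operations on kernels are underived.

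### Jacobians

Let $C$ be a reduced, connected, projective curve with locally planar singularities. Let $q,q'$ be general polarizations on $C$ with $|q|=|q'|=\chi(\mathcal O_C)$, as in [FHR, §3]. The fine compactified Jacobians
$$M=\overline J_C(q),\qquad M'=\overline J_C(q')$$
parametrize the $q$-stable, respectively $q'$-stable, rank one torsion-free sheaves on $C$ of Euler characteristic $\chi(\mathcal O_C)$. They are reduced and projective [MRV1, Theorem A].

Let $\xi:U\hookrightarrow M\times M'$ be the open set of pairs $(I,I')$ in which at least one sheaf is invertible. Write $\mathcal I,\mathcal I'$ for the universal sheaves on $C\times U$, and $\lambda$ for the determinant of cohomology along the curve. The *Poincaré sheaf* is
$$\mathcal P=\xi_*\big(\lambda(\mathcal I\otimes\mathcal I')^{-1}\otimes\lambda(\mathcal I)\otimes\lambda(\mathcal I')\big).\tag{1}$$
The line bundle in parentheses is unchanged if either family is twisted by a line bundle from the base, because $I$, $I'$ and $I\otimes I'$ have the same Euler characteristic.

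**Theorem J** (Arinkin [Ar] for integral $C$; Melo–Rapagnetta–Viviani [MRV2, §4 and Theorem A]). *The sheaf $\mathcal P$ is coherent and flat over each factor. The integral functor $\Phi:D(M)\to D(M')$ with kernel $\mathcal P$ is an equivalence.*

### Prym varieties

Let $\beta:C\to X$ be a finite flat morphism of degree $n$ onto a smooth projective curve of genus $g$. Put $A=\operatorname{Pic}^0(X)$, written additively, and $\Gamma=A[n]$.

The group $A$ acts on $M$ and $M'$ by $a\cdot I=\beta^*a\otimes I$. Each of the two spaces has a norm map to $A$,
$$N(I)=\det\beta_*I\otimes(\det\beta_*\mathcal O_C)^{-1}.$$
The projection formula gives $N(a\cdot I)=na+N(I)$. The *compactified Prym varieties* are the fibres of $N$ over $0$:
$$j:P\hookrightarrow M,\qquad P'\subset M'.$$
The action of $\Gamma$ preserves $P'$. Put $\mathcal R=\mathcal P|_{P\times P'}$, and let $\Gamma$ act on $P\times P'$ through the second factor.

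**Theorem.** *The sheaf $\mathcal R$ is flat over $P$ and has a canonical $\Gamma$-linearization. The functor*
$$\Psi:D(P)\longrightarrow D_\Gamma(P'),\qquad E\longmapsto \mathrm{pr}_{2*}(\mathrm{pr}_1^*E\otimes\mathcal R),$$
*is an equivalence. If $\Gamma$ acts freely on $P'$, then $\mathcal R$ descends to the kernel of an equivalence $D(P)\to D(P'/\Gamma)$.*

### Previous work

For ramified $\beta$, this is Theorems A and B of Franco, Hanson and Ruano [FHR]. For smooth spectral curves it goes back to Mukai [Muk] and Hausel–Thaddeus [HT]. The argument in [FHR] starts from Theorem J. It studies the Cohen–Macaulay property and the endomorphisms of $\mathcal R$, and constructs both adjoints of $\Psi$ by duality on Gorenstein schemes. It then applies two criteria of Bridgeland [Br], which require a spanning class and the indecomposability of $D_\Gamma(P')$.

Groechenig and Shen [GS, §4] independently treated families of integral curves and obtained the $\mathrm{SL}_n/\mathrm{PGL}_n$ equivalence over the elliptic locus; see also Larsen [La]. Toda [To] deduces a Dolbeault Langlands equivalence for $\mathrm{SL}_n/\mathrm{PGL}_n$ from the one for $\mathrm{GL}_n$ by descending the Poincaré sheaf. He works with dg-categories on derived stacks, over the locus of spectral curves that are integral or have type $A$ singularities. These results hold in families but restrict the curves, and we do not reprove them. Yu [Yu] treats a different situation, étale double covers of integral planar curves.

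### What is new

The contribution is the proof. To my knowledge, the reduction of full faithfulness to the cancellation of $(1+t)^g$ is new. The count applies to all pairs of objects at once. The proof therefore uses no adjoint or inverse of $\Psi$, no convolution of kernels, no duality theory, no Cohen–Macaulay or Gorenstein property of $\mathcal R$ or $P$, and neither of Bridgeland's criteria. It also removes the ramification hypothesis.

The count repairs a step in the arXiv text of [FHR]. The proof of Theorem 4.8 there identifies $\operatorname{Ext}^*_P(\mathcal O_x,\mathcal O_x)$ with $\operatorname{Ext}^*_M(\mathcal O_x,\mathcal O_x)$. Their Poincaré series differ by exactly the factor $(1+t)^g$.

Like [FHR], we start from Theorem J, which does not involve $\beta$, $N$ or $\Gamma$. We use only its statement, and we use no result of [FHR]. Some ingredients have precedents. The cover $\eta$ below appears in [HT] and [FHR, Lemma 3.1]. Lemma 1 combines the theorem of the square for $\mathcal P$ (cf. [Ar]) with the duality between norm and pullback (cf. [FHR, Proposition 4.5]). For free actions, Lemma 2(a) is recorded in [FHR, Lemma 5.3], after the main theorem. All of these are proved here.

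### Classical facts

Besides flat base change and the projection formula, we use the following.

1. Formula (1) for the curve $X$ gives the usual Poincaré bundle $\mathcal L$ on $A\times A$. It is trivial on $0\times A$ and $A\times 0$. For $b\neq0$, the bundle $\mathcal L_b=\mathcal L|_{b\times A}$ is a nontrivial element of $\operatorname{Pic}^0(A)$, so $H^*(A,\mathcal L_b)=0$ [Mum, §8].
2. Both $H^i(A,\mathcal O_A)$ and $\operatorname{Ext}^i_A(\mathcal O_0,\mathcal O_0)$ have dimension $\binom gi$, by [Mum, §13] and the Koszul complex respectively.
3. (See-saw.) If $S$ is reduced and of finite type, a line bundle on $S\times A$ that is trivial on $S\times0$ and on every closed fibre $s\times A$ is trivial [Mum, §§5, 10].
4. Morphisms in $D_\Gamma(Z)$ are the $\Gamma$-invariant morphisms in $D(Z)$. Adjunction, flat base change and the projection formula hold equivariantly [BKR, §4].
5. Idempotents split in the bounded derived category of an abelian category [BS].

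## 2. The kernel

**Lemma 1.** *Define maps on $M\times A\times M'$ by*
$$\mu(I,a,I')=(I,a\cdot I'),\qquad \rho(I,a,I')=(I,I'),\qquad \nu(I,a,I')=(N(I),a).$$
*Then $\mu^*\mathcal P\cong\rho^*\mathcal P\otimes\nu^*\mathcal L$.*

*Proof.* The maps $\mu$ and $\rho$ are flat, and $\mu^{-1}(U)=\rho^{-1}(U)\cong U\times A$. By (1) and flat base change, both sides are the direct images of their restrictions to $U\times A$. These restrictions are line bundles, and they agree on $U\times 0$. By see-saw, it suffices to compare them on $(I,I')\times A$ for each closed point $(I,I')\in U$.

Let $\mathcal A$ be a universal line bundle on $X\times A$. The rule $V\mapsto\lambda(V\otimes\mathcal A)$ is additive, so it defines a homomorphism $\theta:K_0(X)\to\operatorname{Pic}(A)$. By (1) and the projection formula for $\beta$, the two line bundles to be compared are
$$\theta\big(\beta_*[I']-\beta_*[I\otimes I']\big)\qquad\text{and}\qquad \mathcal L_{N(I)}=\theta\big([\mathcal O_X]-[N(I)]\big).$$

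In the Grothendieck group of coherent sheaves on $C$ we have
$$[I\otimes I']+[\mathcal O_C]=[I]+[I'].$$
Indeed, by symmetry we may assume that $I'$ is invertible. Then $I'=\mathcal O_C(\sum m_xx)$ for smooth points $x$ of $C$, and $I$ is invertible near each $x$. So both $[I\otimes I']-[I]$ and $[I']-[\mathcal O_C]$ equal $\sum m_x[\mathcal O_x]$.

The first argument of $\theta$ is therefore $[\beta_*\mathcal O_C]-[\beta_*I]$. This class has rank $0$ and determinant $N(I)^{-1}$, as does the second argument. Rank and determinant determine a class in $K_0(X)$ [Ha, Exercise II.6.11]. ∎

Consider the maps
$$\eta:A\times P\to M,\qquad \eta':A\times P'\to M',\qquad (a,I)\mapsto a\cdot I.$$
Since $N(a\cdot I)=na+N(I)$, each is the base change of $[n]:A\to A$ along $N$. So each is an étale $\Gamma$-torsor, for the action $\gamma(a,I)=(a-\gamma,\gamma\cdot I)$. The projection $p:A\times P'\to P'$ is equivariant for this action.

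Put $\mathcal K=(j\times\eta')^*\mathcal P$, a sheaf on $P\times A\times P'$, and put $\pi=1_P\times p$. The sheaf $\mathcal K$ is flat over $P$, because $\mathcal P$ is flat over $M$ and $\eta'$ is étale. It is $\Gamma$-linearized, because it is pulled back along a $\Gamma$-invariant map.

Since $N$ vanishes on $P$, Lemma 1 gives $\mathcal K\cong\pi^*\mathcal R$. As $\pi$ is faithfully flat, $\mathcal R$ is flat over $P$. As $H^0(A,\mathcal O_A)=k$, restriction to $P\times0\times P'$ identifies $\pi_*\mathcal K$ with $\mathcal R$, and the counit $\pi^*\pi_*\mathcal K\to\mathcal K$ is an isomorphism.

We give $\mathcal R=\pi_*\mathcal K$ the linearization induced by that of $\mathcal K$. This is the canonical linearization of the Theorem. The functor $\Psi$ is now defined, and the counit is an isomorphism of *equivariant* sheaves
$$\pi^*\mathcal R\cong(j\times\eta')^*\mathcal P.\tag{2}$$

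## 3. Comparison with the Jacobians

By Galois descent, $\eta'^*:D(M')\to D_\Gamma(A\times P')$ is an equivalence. So we have functors
$$\sigma^*=(\eta'^*)^{-1}p^*:D_\Gamma(P')\to D(M'),\qquad \sigma_*=p_*\eta'^*:D(M')\to D_\Gamma(P'),$$
with $\sigma^*$ left adjoint to $\sigma_*$. They are pullback and pushforward along the map $M'\to[P'/\Gamma]$.

For objects $E,F$ of any one of our categories, put
$$h(E,F)=\sum_i\dim\operatorname{Hom}(E,F[i])\,t^i.$$
The schemes are projective and the complexes are bounded, so the coefficients are finite and vanish for $i\ll0$. The sum may be infinite, but it lies in the integral domain $\mathbb Z((t))$.

**Lemma 2.**

(a) *There is an isomorphism of functors $\Phi j_*\cong\sigma^*\Psi$.*

(b) *For every closed point $x\in M\setminus P$, we have $\sigma_*\Phi(\mathcal O_x)=0$.*

(c) *For every $G\in D_\Gamma(P')$, we have $\sigma_*\sigma^*G\cong\bigoplus_{i=0}^gG[-i]^{\oplus\binom gi}$.*

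(d) *The functor $j_*:D(P)\to D(M)$ is faithful, and $h(j_*E,j_*F)=(1+t)^g\,h(E,F)$ for all $E,F\in D(P)$.*

*Proof.* (a) Since $\mathcal P$ is flat over $M$, the projection formula and flat base change show that $\eta'^*\Phi j_*$ is the integral functor with equivariant kernel $(j\times\eta')^*\mathcal P$. By flat base change, $p^*\Psi$ has equivariant kernel $\pi^*\mathcal R$. Now apply (2).

(b) By flatness, $\Phi(\mathcal O_x)=\mathcal P|_{x\times M'}$. Restricting Lemma 1 to $x\times A\times P'$ gives an isomorphism of underlying sheaves
$$\eta'^*\Phi(\mathcal O_x)\cong\mathcal L_{N(x)}\boxtimes\mathcal P|_{x\times P'}.$$
Since $N(x)\ne0$, we have $H^*(A,\mathcal L_{N(x)})=0$. So $p_*$ sends this sheaf to zero.

(c) By the projection formula and flat base change,
$$\sigma_*\sigma^*G\cong p_*p^*G\cong R\Gamma(A,\mathcal O_A)\otimes_k G$$
equivariantly. In characteristic $0$, a complex of representations of a finite group is the sum of its shifted cohomology groups. The group $\Gamma$ acts trivially on $H^i(A,\mathcal O_A)$, because the invariants are $H^i(A/\Gamma,\mathcal O)$ and $A/\Gamma\cong A$. Finally, $\dim H^i(A,\mathcal O_A)=\binom gi$.

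(d) Write $j=\eta\iota$, where $\iota:P\to A\times P$ is the inclusion of $0\times P$. Since $\eta$ is a $\Gamma$-torsor,
$$\eta^*j_*E\cong\bigoplus_{\gamma\in\Gamma}\gamma^*\iota_*E,$$
naturally in $E$. The term $\gamma=0$ shows that the identity functor is a direct summand of $\mathrm{pr}_{P*}\eta^*j_*$. Hence $j_*$ is faithful.

The terms with $\gamma\neq0$ are supported away from $0\times P$, and $\iota_*E=\mathcal O_0\boxtimes E$. Therefore
$$\begin{aligned}
\operatorname{Ext}^*_M(j_*E,j_*F)&\cong\operatorname{Ext}^*_{A\times P}(\eta^*j_*E,\iota_*F)\\
&\cong\operatorname{Ext}^*_{A\times P}(\mathcal O_0\boxtimes E,\mathcal O_0\boxtimes F)\\
&\cong\operatorname{Ext}^*_A(\mathcal O_0,\mathcal O_0)\otimes\operatorname{Ext}^*_P(E,F).
\end{aligned}$$
The last step is the Künneth formula. It holds for singular $P$ because $\mathcal O_0$ is perfect on $A$: move $\mathcal O_0$ to the second argument as its dual, and push forward to $P$. The factor $\operatorname{Ext}^*_A(\mathcal O_0,\mathcal O_0)$ has Poincaré series $(1+t)^g$. ∎

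## 4. Proof of the Theorem

The letters (a)–(d) refer to Lemma 2.

**Full faithfulness.** By (a), (d) and Theorem J, the functor $\sigma^*\Psi\cong\Phi j_*$ is faithful. Hence $\Psi$ is faithful. For $E,F\in D(P)$ we have
$$\begin{aligned}
(1+t)^g\,h(E,F)&=h(j_*E,j_*F)&&\text{by (d)}\\
&=h(\Phi j_*E,\Phi j_*F)&&\text{by Theorem J}\\
&=h(\Psi E,\sigma_*\sigma^*\Psi F)&&\text{by (a) and adjunction}\\
&=(1+t)^g\,h(\Psi E,\Psi F)&&\text{by (c).}
\end{aligned}$$
Cancel $(1+t)^g$ in $\mathbb Z((t))$ and compare the coefficients of $t^0$. The map
$$\operatorname{Hom}(E,F)\to\operatorname{Hom}(\Psi E,\Psi F)$$
is then an injection between vector spaces of the same finite dimension. So it is bijective.

**Essential surjectivity.** Let $\mathcal T$ be the essential image of $\Psi$. Since $\Psi$ is fully faithful and idempotents split in $D(P)$, the subcategory $\mathcal T$ is closed under shifts, cones and direct summands.

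Let $G\in D_\Gamma(P')$. By Theorem J, $\sigma^*G\cong\Phi E$ for some $E\in D(M)$. For a closed point $x\in M\setminus P$, part (b) gives
$$\operatorname{Ext}^*(E,\mathcal O_x)\cong\operatorname{Ext}^*(\sigma^*G,\Phi\mathcal O_x)\cong\operatorname{Ext}^*(G,\sigma_*\Phi\mathcal O_x)=0.$$
The left side is dual to the derived fibre of $E$ at $x$. By Nakayama's lemma, the cohomology sheaves of $E$ are set-theoretically supported on $P$. Filter them by powers of the ideal of $P$. This shows that $E$ is built from finitely many sheaves of the form $j_*F$ by shifts and cones.

By (a) and (c), each $\sigma_*\Phi j_*F\cong\sigma_*\sigma^*\Psi F$ is a finite sum of shifts of $\Psi F$, so it lies in $\mathcal T$. Hence $\sigma_*\sigma^*G\cong\sigma_*\Phi E$ lies in $\mathcal T$. By (c), $G$ is a direct summand of this object, so $G\in\mathcal T$.

**Free actions.** Suppose that $\Gamma$ acts freely on $P'$. Galois descent identifies $D_\Gamma(P')$ with $D(P'/\Gamma)$, and it identifies $\mathcal R$ with the pullback of a sheaf $\mathcal Q$ on $P\times(P'/\Gamma)$. By flat base change, $\Psi$ becomes the integral functor with kernel $\mathcal Q$. ∎

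## 5. A remark on the linearization

This section is not used in the proof. The linearization of $\mathcal R$ in [FHR] depends on choices, and the Prym varieties are taken there to be connected. We check that the choices are then immaterial: *if $P$ and $P'$ are connected, every linearization of $\mathcal R$ gives an equivalence.*

Apply Lemma 1 in each variable. It shows that $(\eta\times\eta')^*\mathcal P$ is the pullback of $\mathcal R$ tensored with a line bundle. By (1) and faithfully flat base change, $\mathcal R$ is the direct image of a line bundle on $V=U\cap(P\times P')$.

The schemes $M$ and $M'$ are reduced and Cohen–Macaulay, and the invertible sheaves are dense in them [MRV1, Theorem A]. The étale covers $\eta,\eta'$ transfer these properties to $P$ and $P'$. So the complement of $V$ has codimension at least $2$, and
$$\operatorname{End}(\mathcal R)=H^0(V,\mathcal O)=H^0(P\times P',\mathcal O)=k.$$
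Two linearizations therefore differ by a character of $\Gamma$. The corresponding functors differ by tensoring with that character, which is an autoequivalence of $D_\Gamma(P')$.

Without connectedness, the linearization has to be specified. Suppose that $C$ is smooth and that $\beta$ factors through a nontrivial cyclic étale cover of $X$, which can happen for ramified $\beta$. Then some $\gamma\ne0$ in $\Gamma$ acts trivially on $P'$. Twist the linearization by a suitable character on each $\Gamma$-orbit of components of $P\times P'$, so that $\gamma$ acts trivially on $\mathcal R$. The resulting functor is not essentially surjective. The canonical linearization of §2 gives an equivalence in all cases.

## References

[Ar] D. Arinkin, *Autoduality of compactified Jacobians for curves with plane singularities*, J. Algebraic Geom. 22 (2013), 363–388.

[BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001), 819–834.

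[Br] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999), 25–34.

[BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001), 535–554.

[FHR] E. Franco, R. Hanson, J. Ruano, *Fourier–Mukai transform for fine compactified Prym varieties*, arXiv:2206.12349. All references are to the arXiv text.

[GS] M. Groechenig, S. Shen, *Complex K-theory of moduli spaces of Higgs bundles*, J. Eur. Math. Soc. (2025), doi:10.4171/jems/1601; arXiv:2212.10695.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HT] T. Hausel, M. Thaddeus, *Mirror symmetry, Langlands duality, and the Hitchin system*, Invent. Math. 153 (2003), 197–229.

[La] A. Larsen, *Fourier duality on compactified Prym fibrations*, arXiv:2609.31604.

[MRV1] M. Melo, A. Rapagnetta, F. Viviani, *Fine compactified Jacobians of reduced curves*, Trans. Amer. Math. Soc. 369 (2017), 5341–5402.

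[MRV2] M. Melo, A. Rapagnetta, F. Viviani, *Fourier–Mukai and autoduality for compactified Jacobians, II*, Geom. Topol. 23 (2019), 2335–2395.

[Muk] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981), 153–175.

[Mum] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[To] Y. Toda, *The Dolbeault geometric Langlands correspondence for type A groups beyond the elliptic locus*, arXiv:2606.28878.

[Yu] H. Yu, *Autoduality of compactified Pryms for étale double covers of curves with planar singularities*, arXiv:2605.29432.
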